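\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\hv}[1]{\widehat{\boldsymbol{#1}}}
\newcommand{\ov}[1]{\overline{\boldsymbol{#1}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calOS}{\mathcal{OS}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
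\newcommand{\eps}{\varepsilon}

\title{Tail equivalence of BMAP/GI/1 queues with and without retrials:
general retrial times and an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masuyama proved that the stationary queue lengths of the BMAP/GI/1 queues
with and without retrials have equivalent tails, provided that the retrial
times are exponential and the input satisfies a subexponential condition.
We relax both hypotheses. First, if the queue length $L$ without retrials
is subexponential, then the equivalence holds for every nonlattice retrial
time distribution with finite variance. Second, for a class of models that
contains all those with exponential or phase-type retrial times, the
equivalence holds if and only if
\[
\sum_{j=0}^k \frac{\PP(L>j)\,\PP(L=k-j)}{j+1}=o(\PP(L>k)).
\]
This criterion does not involve the retrial times, and it lies strictly
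between subexponentiality and long-tailedness of $L$. The proofs combine a
nonnegative formula for the difference of the two tails with an estimate of
the idle time, obtained by removing one customer from the orbit.
\end{abstract}

\section{Introduction}

In a retrial queue, a blocked customer waits in an \emph{orbit} and applies
for service again and again, at random intervals called retrial times. The
server can therefore be idle while customers are present. This paper asks
when such idleness has no effect on the tail of the queue length. Let $L^R$
and $L$ be the stationary numbers of customers in a single-server retrial
queue and in the standard queue with the same input. The property in
question is
\begin{equation}\label{TE}
\PP(L^R>k)\sim\PP(L>k),
\end{equation}
where $\sim$ means that the ratio tends to one as $k\to\infty$. The
following classes of distributions are needed to describe what is known.

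\begin{defn}
Let $Y\ge0$ have unbounded support, and let $Y'$ be an independent copy.
\begin{enumerate}
\item $Y$ is long-tailed ($Y\in\calL$) if $\PP(Y>x+1)\sim\PP(Y>x)$.
\item $Y$ is subexponential ($Y\in\calS$) if $\PP(Y+Y'>x)\sim2\PP(Y>x)$.
\item $Y$ is O-subexponential ($Y\in\calOS$) if $\PP(Y+Y'>x)=O(\PP(Y>x))$.
\end{enumerate}
\end{defn}

We have $\calS\subset\calL\cap\calOS$, and $Y\in\calL$ implies
$\PP(Y>x)=\rme^{-o(x)}$; see \cite{FKZ,XFW}.

Shang et al.~\cite{Shang} proved (\ref{TE}) for the M/GI/1 queue with
$L\in\calS$, and Yamamuro~\cite{Yama} allowed light-tailed batches.
Masuyama~\cite[Theorem 3.1]{Masu} proved it, jointly with the background
state, for a batch Markovian arrival process (BMAP). His hypothesis, recalled
in Remark~\ref{rem-old}, implies $L\in\calS$. For regularly varying input,
Liu and Zhao~\cite{LZ} and Liu et al.~\cite{LMZ} obtained second-order
refinements for the M/GI/1 and M$^X$/GI/1 queues. All these results give
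sufficient conditions only. They also all assume exponential retrial times,
which lead to a differential equation for the generating function of the
orbit size.

This paper treats the BMAP/GI/1 queue in which each customer has its own
i.i.d.\ retrial times with a general distribution. The state then includes
the residual retrial time of every customer, and the differential equation
is lost. Related work on such models includes a stochastic decomposition and
approximations \cite{Yang}, and stability in the phase-type case \cite{HLZ}.
We know of no earlier tail equivalence theorem for them.

Our main result, Theorem~\ref{thm-main}, has two parts. It proves
(\ref{TE}) for $L\in\calL\cap\calOS$ and every nonlattice retrial time
distribution with finite variance. Under mild smoothness, which is automatic
for exponential retrial times, it also gives a necessary and sufficient
condition for (\ref{TE}) and a bound on the error. As a complement, we show
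that the condition reduces to $L\in\calL$ when
$-\log\PP(L>k)=O(k/\log k)$, and that this range cannot be enlarged.

Two ideas come from earlier work. One is the decomposition of the queue
length in queues with generalized vacations \cite{FC,Chang}, which was used
for this problem in \cite{Shang,Yama,Masu}. The other, from the last three
papers, is that the queue length during idle periods is lighter than $L$ by
a factor of order $1/k$. Our main technical task is to prove a version of
this without the memoryless property.

Section~\ref{sec-pre} collects properties of the standard queue.
Section~\ref{sec-main} contains the main results, and Section~\ref{sec-key}
proves the key lemma on idle periods together with stability. The appendix
proves the two complementary results.

\section{Preliminary}\label{sec-pre}

\subsection{Basic definitions and notation}

Write $\bbZ_+=\{0,1,\dots\}$ and $\bbN=\{1,2,\dots\}$. The column vector of
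ones is $\vc e$. Inequalities and the relation $\sim$ are applied entrywise
to vectors and matrices. A sequence $f$ on $\bbZ_+$ is extended by zero to
negative indices, and
\[
\widehat f(z)=\sum_{k\ge0}z^kf(k),\qquad
\ol f(k)=\sum_{l>k}f(l)\quad(k\in\bbZ),\qquad
f*g(k)=\sum_{j=0}^kf(j)g(k-j).
\]
For summable nonnegative scalar sequences we have, on $\bbZ_+$,
\begin{equation}\label{tailconv}
\ol{f*g}=\widehat f(1)\,\ol g+\ol f*g,\qquad
\frac{\ol f(j)}{j+1}=\sum_{l>j}\left\{\frac{f(l)}{l}
+\frac{\ol f(l)}{l(l+1)}\right\}.
\end{equation}
(The second sum telescopes.) The letters $c$ and $K$ stand for positive
constants that depend on the model and may change from line to line.
Dependence on a further parameter is shown by a subscript. We write
$f\asymp g$ if $cg(k)\le f(k)\le Kg(k)$ for all $k\in\bbZ_+$.

\subsection{BMAP/GI/1 queue without retrials}

Consider a BMAP \cite{Luca} with background chain $J(t)\in\{1,\dots,M\}$.
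The matrix $\vc C$ governs transitions without arrivals, and $\vc D(k)$,
$k\in\bbN$, governs those with a batch of size $k$. Put $\vc D(0)=\vc O$ and
$\theta=\max_i|[\vc C]_{i,i}|$. The generator $\vc C+\hv D(1)$ is
irreducible, with stationary vector $\vc\pi$. Let $N(t)$ be the number of
arrivals in $(0,t]$, and let $\lambda>0$ be the arrival rate. Service times
are i.i.d.\ copies of $T$, with distribution $H$ and mean $h>0$. We always
assume $\rho=\lambda h<1$.

Define $\vc A(k)$ by
\[
\hv A(z)=\int_0^\infty \rme^{(\vc C+\hv D(z))x}\,\rmd H(x),
\]
and let $\vc G$ be the minimal nonnegative solution of
$\vc G=\sum_k\vc A(k)\vc G^k$. Let $[\vc x(k)]_i$ be the stationary
probability that $L=k$ and the background state is $i$. We use the following
known facts (see \cite[Section 2.2 and Lemma 4.2]{Masu}). The diagonal of
$\vc A(0)$ is positive, $\ov A(k)>\vc O$ for all $k$,
$\vc\pi\hv A(1)=\vc\pi$, and $\vc\pi\sum_{k\ge0}\ov A(k)\vc e=\rho$. The
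matrix $\vc G$ is positive and stochastic. If $\vc g>\vc0$ is its stationary
vector, then \cite{Takine}
\begin{equation}\label{eq-x}
\hv x(z)(z\vc I-\hv A(z))=(1-\rho)(z-1)\vc g\hv A(z).
\end{equation}

Put
\[
\vc\Phi(k)=\sum_{m\ge0}\vc A(k+m+1)\vc G^m,\qquad
\vc V=\sum_{n\ge0}\vc\Phi^{*n},\qquad \vc W=\vc V*\vc A .
\]
Then $\vc\Phi(k)>\vc O$ and $\vc\Phi(k)\vc e=\ov A(k)\vc e$. Comparing
coefficients gives the classical factorization
$z\vc I-\hv A(z)=(\vc I-\hv\Phi(z))(z\vc I-\vc G)$. At $z=1$ it shows that
$\vc\pi(\vc I-\hv\Phi(1))$ is invariant for $\vc G$, and hence equals
$(1-\rho)\vc g>\vc0$. So $\hv\Phi(1)$ has spectral radius less than one,
$\vc V$ is summable, and
\begin{equation}\label{eq-W}
(z\vc I-\vc G)\hv A(z)=\hv W(z)(z\vc I-\hv A(z)),\qquad |z|<1 .
\end{equation}
Moreover, $z\vc I-\hv A(z)$ is invertible at all but finitely many points of
the unit disk. Since $(z-1)\vc g=\vc g(z\vc I-\vc G)$, it follows from
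(\ref{eq-x}) that $\vc x(k)=(1-\rho)\vc g\vc W(k)$.

Write $\xi(k)=\PP(L=k)$. Let $a_u$ be the distribution of $N(u)$ when $J(0)$
has distribution $\vc\pi$. By a \emph{geometric sum} we mean
$Z=X_1+\dots+X_\nu$, where the $X_i$ are i.i.d.\ on $\bbN$ and $\nu$ is
independent of them with $\PP(\nu=n)=(1-r)r^n$, $0<r<1$. What remains of $Z$
after the first partial sum above $x$ is a fresh copy of $Z$. This gives the
known inequality \cite{Brown}
\begin{equation}\label{NWU}
\PP(Z>x)\,\PP(Z>k-x)\le\PP(Z>k),\qquad x,k\ge0 .
\end{equation}

\begin{lem}\label{lem-std}
\hfill
\begin{enumerate}
\item There is a geometric sum $Z$ such that, for all $i$ and $j$,
\[
[\vc V(k)]_{i,j}\asymp[\vc W(k)]_{i,j}\asymp[\vc x(k)]_i
\asymp\xi(k)\asymp\PP(Z=k)>0 .
\]
\item For $k,l\in\bbZ_+$, we have $\xi(k)\le K\xi(k+1)$ and
$\ol\xi(l)\ol\xi(k-l)\le K\ol\xi(k)$.
\item For $u>0$, we have $\ol a_u*\xi\le K_u\xi$ and $a_u*\xi\le K_u\xi$.
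\end{enumerate}
\end{lem}

\begin{proof}
Since $\vc V(k)\ge\vc\Phi(0)\vc V(k)\vc\Phi(0)$, every entry of $\vc V(k)$ is
comparable with $v(k):=[\vc V(k)]_{1,1}>0$. Since
$\vc V(k+1)\ge\vc V(k)\vc\Phi(1)$, we have $v(k)\le Kv(k+1)$. From
$\vc A(k+1)\le\vc\Phi(k)$ we get
\[
\vc V(k)\vc A(0)\le\vc W(k)\le\vc V(k)\vc A(0)+\vc V(k-1).
\]
Thus the entries of $\vc W(k)$ and $\vc x(k)$ are comparable with $v(k)$.
Expand $[\vc\Phi^{*n}]_{1,1}$ as a sum over paths of indices, and cut each
path at its returns to index $1$. This gives
$\widehat v(z)=1/(1-\widehat f(z))$ for a positive sequence $f$, and
$\widehat f(1)<1$ because $v$ is summable. Hence $v/\widehat v(1)$ is the law
of a geometric sum, with $r=\ol f(0)/(1-f(0))$ and
$\PP(X_1=k)=f(k)/\ol f(0)$. This proves (i), and (ii) follows with
(\ref{NWU}).

For (iii), let $\alpha(k)$ be the sum of the entries of $\vc D(k)$. Services
containing exactly one batch give
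$\vc A(k)\ge\EE[T\rme^{-\theta T}]\vc D(k)$. So $\ol\alpha(k)$ is at most $K$
times the sum of the entries of $\vc\Phi(k)$. Now $\vc\Phi*\vc V\le\vc V$
yields $\ol\alpha*\xi\le K\xi$, and then
$\alpha*\xi(k)\le\ol\alpha*\xi(k-1)\le K\xi(k)$. By (\ref{tailconv}) and
induction, $\ol{\alpha^{*n}}*\xi\le nK^n\xi$. The matrices $\rme^{\vc Cx}$
are substochastic, so summing over the number of batches gives
$a_u\le\sum_nu^n\alpha^{*n}/n!$. This proves the first bound. The second
follows from $a_u*\xi(k)\le\xi(k)+\ol a_u*\xi(k-1)$.
\end{proof}

\section{Main results}\label{sec-main}

We describe the retrial queue in subsection~\ref{sub-model} and compute the
difference of the two tails in subsection~\ref{sub-dec}. The main theorem is
in subsection~\ref{sub-TE}, and its criterion is examined in
subsection~\ref{sub-range}.

\subsection{BMAP/GI/1 retrial queue}\label{sub-model}

Arrivals and service times are as above, but there is no waiting room. If a
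batch finds the server idle, its first customer enters service. All other
arriving customers enter the orbit. Each customer has a \emph{clock}: a
renewal process that starts with a point at its arrival epoch and whose gaps
are copies of the retrial time $R>0$. A customer in the orbit makes an
attempt at each later point of its clock, and enters service at the first
attempt that finds the server idle. We let the clock run on afterwards.

The $n$th service to begin has length $T_n$. The BMAP, the $T_n$ and all gaps
are independent. In case of ties, service completions are handled first, and
attempts are then handled in the order of arrival of the customers. The
system starts empty, and $L^R(t)$ is the number of customers in it at time
$t$. Let $U(x)$ be the mean number of points of a clock within time $x$ of
its start, the starting point included.

\begin{assumpt}\label{ass}
$\EE[R^2]<\infty$, and $R$ is nonlattice, that is, not concentrated on
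$\delta\bbN$ for any $\delta>0$.
\end{assumpt}

This assumption is in force from now on, except in Remark~\ref{rem-ass}. We
call $R$ \emph{spread out} if some convolution power of its distribution has
an absolutely continuous component.

\begin{lem}\label{lem-stab}
The system regenerates whenever $(L^R(t),J(t))$ enters a fixed state $(0,i)$.
The cycle length has a density and a finite mean.
\end{lem}

The proof is in Section~\ref{sec-key}. By the limit theorem for regenerative
processes \cite[Chapter VI]{Asm}, we may define
\begin{align*}
[\vc y(k)]_i&=\lim_{t\to\infty}\PP(L^R(t)=k,\ J(t)=i),\\
[\vc p(k)]_i&=\lim_{t\to\infty}\PP(L^R(t)=k,\ J(t)=i,\ \text{the server is
idle at }t).
\end{align*}
Put $\zeta(k)=\vc y(k)\vc e=\PP(L^R=k)$ and $\eta(k)=\vc p(k)\vc e$. Let
$[\vc d(k)]_i$ be the long-run rate of departures that leave $k$ customers
and background state $i$.

\begin{lem}\label{lem-rate}
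We have $\widehat\eta(1)=1-\rho$ and $\ol\eta(0)>0$. For $|z|<1$,
\begin{align}
\hv y(z)(\vc C+\hv D(z))&=(z-1)\hv d(z),\label{eq-bal}\\
\hv y(z)(z\vc I-\hv A(z))&=(z-1)\hv p(z)\hv A(z).\label{eq-y}
\end{align}
\end{lem}

Equation (\ref{eq-y}) is the decomposition of \cite{Chang} and
\cite[Lemma 3.3]{Masu}. We derive it for the present model.

\begin{proof}
Equating the rates into and out of each state $(k,i)$ gives
\[
\vc y(k)\vc C+\vc y*\vc D(k)+\vc d(k)-\vc d(k-1)=\vc0,
\]
which is (\ref{eq-bal}). Let $[\vc s(k)]_i$ be the rate of services that
begin with $k$ customers in the system and background state $i$. Put
$\hv E(z)=\int_0^\infty\rme^{(\vc C+\hv D(z))x}\PP(T>x)\,\rmd x$. By the
Markov property of the BMAP at the start of a service and the renewal reward
theorem,
\[
z\hv d=\hv s\hv A,\qquad \hv y-\hv p=\hv s\hv E .
\]
Services begin at total rate $\lambda$, so the second identity at $z=1$ gives
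$\widehat\eta(1)=1-\rho$. The matrices $\hv A$ and $\hv E$ commute, and
$(\vc C+\hv D)\hv E=\hv A-\vc I$. Therefore
\[
(z-1)(\hv y-\hv p)\hv A=z(z-1)\hv d\hv E=z\hv y(\hv A-\vc I),
\]
which rearranges to (\ref{eq-y}).

With positive probability, a second batch arrives during a service begun by
a batch that found the system empty. Measured from this first batch, the
arrival epochs of later batches have densities. Almost surely, then, no clock
point of a later batch falls at the end of an unbroken run of services begun
by the first batch. So the server idles for a positive time while the second
batch waits, and $\ol\eta(0)>0$.
\end{proof}

\subsection{Decomposition of the difference of the tails}\label{sub-dec}

The matrix factor in the decomposition of \cite{Masu} may have negative
coefficients. For the difference of the tails there is a formula with
nonnegative terms only. Put $\Delta(k)=\PP(L^R>k)-\PP(L>k)$.

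\begin{lem}\label{lem-diff}
Let $\vc\beta(k)=\sum_{m\ge0}\vc p(k+m+1)\vc G^m$ for $k\in\bbZ_+$. Then
\[
\ov y(k)-\ov x(k)=\vc\beta*\vc W(k)\ge\vc0 .
\]
Consequently, for every $i$,
\begin{equation}\label{eq-Delta}
[\ov y(k)-\ov x(k)]_i\asymp\Delta(k)\asymp\ol\eta*\xi(k)\ge c\,\xi(k).
\end{equation}
\end{lem}

\begin{proof}
The joint law $\vc q$ of the orbit size and the background state satisfies
$\hv q=\hv p+(\hv y-\hv p)/z$. By (\ref{eq-y}),
$\hv q(z\vc I-\hv A)=(z-1)\hv p$, that is,
\[
\vc q(k-1)-\vc q*\vc A(k)=\vc p(k-1)-\vc p(k).
\]
Multiply on the right by $\vc G^k$ and sum over $k$. The left side vanishes
because $\sum_k\vc A(k)\vc G^k=\vc G$. Thus $\sum_k\vc p(k)\vc G^k$ is
invariant for $\vc G$, and so it equals $(1-\rho)\vc g$. Comparing
coefficients now gives $\hv\beta(z)(z\vc I-\vc G)=\hv p(z)-(1-\rho)\vc g$.
By (\ref{eq-x}), (\ref{eq-y}) and (\ref{eq-W}),
\[
\frac{\hv y-\hv x}{z-1}\,(z\vc I-\hv A)
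=\hv\beta\,(z\vc I-\vc G)\hv A=\hv\beta\,\hv W(z\vc I-\hv A).
\]
Cancel the last factor. Since $\hv y(1)=\hv x(1)=\vc\pi$, the fraction on the
left is the generating function of $\ov y(k)-\ov x(k)$. Finally,
(\ref{eq-Delta}) follows from $\vc\beta(k)\vc e=\ol\eta(k)$,
Lemma~\ref{lem-std}(i) and $\ol\eta(0)>0$.
\end{proof}

\subsection{Tail equivalence}\label{sub-TE}

In view of (\ref{eq-Delta}), we need lower and upper bounds on $\eta$.

\begin{lem}\label{lem-low}
Suppose that $R$ has a bounded hazard rate, or that $H$ has an absolutely
continuous component. Then
\[
\sum_{j=0}^k\xi(k-j)\sum_{l>j}\frac{\zeta(l)}{l}\le K\Delta(k),
\qquad k\in\bbZ_+.
\]
\end{lem}

\begin{proof}
Multiplying (\ref{eq-bal}) by $\vc e/(z-1)$ gives
$\vc d(k)\vc e=\vc y*\ov D(k)\vc e$. Hence
$\vc y*\vc D(k)\vc e\le\vc d(k-1)\vc e$. Equation (\ref{eq-bal}) also gives
$\vc y(k)(-\vc C)\le\vc y*\vc D(k)+\vc d(k)$. Since $(-\vc C)^{-1}\ge\vc O$,
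\begin{equation}\label{low1}
\zeta(k)\le K\{\vc d(k-1)\vc e+\vc d(k)\vc e\}.
\end{equation}
Let $\tau(k)$ be the rate of successful attempts from the orbit when $k$
customers are present. Each departure opens an idle period, possibly of
length zero, which ends with an arrival or such an attempt. Thus
\begin{equation}\label{low2}
\vc d(k)\vc e\le\theta\eta(k)+\tau(k).
\end{equation}

If the hazard rate of $R$ is bounded, then $k$ customers make attempts with
total intensity at most $Kk$. So $\tau(k)\le Kk\eta(k)$.

In the other case, there are $t_1>0$ and a Borel set $B\subset(0,t_1)$ of
Lebesgue measure $|B|>0$ on which $\rmd H(x)\ge c\,\rmd x$. Take as time
origin a successful attempt with $k\ge1$ customers present, and let $T$ be
the service that it begins. The clocks of the other customers are independent
of $T$ and have on average at most $kU(t_1+1)$ points in $[0,t_1+1]$. So, for
$0<\delta\le1$, the probability that $T\in B$ and none of these points lies
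in $[T,T+\delta/k]$ is at least $c\{|B|-\delta U(t_1+1)\}$. Fix $\delta$ so
that this is positive. Independently, with probability at least
$\rme^{-\theta(t_1+1)}$, nobody arrives before $t_1+1$. On these events the
service is followed by an idle period of length at least $\delta/k$ with
$k-1$ customers present. So $\tau(k)\le Kk\eta(k-1)$.

In both cases (\ref{low1}) and (\ref{low2}) give
$\zeta(l)/l\le K\{\eta(l-2)+\eta(l-1)+\eta(l)\}$ for $l\ge1$. The sum in the
lemma is therefore at most
\[
K\sum_{j=0}^k\xi(k-j)\ol\eta(j-2)\le K\{\xi(k)+\xi(k-1)+\ol\eta*\xi(k-2)\}.
\]
This is at most $K\Delta(k)$ by Lemma~\ref{lem-std}(ii) and
(\ref{eq-Delta}).
\end{proof}

The upper bound is the key lemma. Its proof is deferred to
Section~\ref{sec-key}.

\begin{lem}\label{lem-key}
There is $\gamma\in(0,1)$ with the following property. For every $\eps>0$
there are $u>0$ and $K_\eps$ such that $\ol\eta\le\ol{\chi*a_u}$ on
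$\bbZ_+$, where
\[
\chi(l)=\Bigl(\eps+\frac{K_\eps}{l+1}\Bigr)\zeta(l)+K_\eps\gamma^l .
\]
If $R$ is spread out, this also holds for $\eps=0$.
\end{lem}

Since $[\ov x(k)]_i\asymp\ol\xi(k)$, it follows from (\ref{eq-Delta}) that
(\ref{TE}) is equivalent to its vector form
\begin{equation}\label{VE}
\ov y(k)\sim\ov x(k).
\end{equation}
Our criterion is expressed through
\[
\psi(k)=\frac1{\PP(L>k)}\sum_{j=0}^k\frac{\PP(L>j)\,\PP(L=k-j)}{j+1}.
\]

\begin{thm}\label{thm-main}
Suppose that $\rho<1$ and Assumption~\ref{ass} holds.
\begin{enumerate}
\item If $L\in\calL\cap\calOS$, in particular if $L\in\calS$, then
(\ref{VE}) holds. Conversely, (\ref{VE}) implies $L\in\calL$.
\item If $R$ is spread out and $\psi(k)\to0$, then (\ref{VE}) holds, and
\[
\vc0\le\ov y(k)-\ov x(k)\le K\psi(k)\,\ov x(k),\qquad k\in\bbZ_+.
\]
\item Suppose that $R$ has a bounded hazard rate, or that $H$ has an
absolutely continuous component. Then (\ref{VE}) implies $\psi(k)\to0$.
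Moreover, if $\psi$ is unbounded, so is $\PP(L^R>k)/\PP(L>k)$.
\end{enumerate}
Thus (\ref{VE}) is equivalent to $\psi(k)\to0$ in each of two cases: $R$ has
a bounded hazard rate (for example, $R$ is exponential or of phase type) and
$H$ is arbitrary; or $R$ is spread out and $H$ has an absolutely continuous
component.
\end{thm}

\begin{proof}
Put $\kappa(j)=\ol\xi(j)/(j+1)$, so that $\kappa*\xi=\psi\,\ol\xi$. Note that
$L\in\calL$ means $\xi(k)=o(\ol\xi(k))$. This follows from (\ref{VE}) by
(\ref{eq-Delta}), which proves the converse in (i). It also follows from
$\psi(k)\to0$, since $\xi\le K\kappa*\xi$.

\emph{Sufficiency in (i) and (ii).} In both cases $L\in\calL$, so
$\gamma^j\le K\kappa(j)$. Let
$m_k=\max_{0\le j\le k}\ol\zeta(j)/\ol\xi(j)\ge1$. With the notation of
Lemma~\ref{lem-key},
\[
\ol\chi(j)\le m_k\{\eps\ol\xi(j)+K_\eps\kappa(j)\},\qquad 0\le j\le k .
\]
By (\ref{eq-Delta}), Lemma~\ref{lem-key} and (\ref{tailconv}),
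\[
\Delta\le K\{\widehat\chi(1)\,\ol a_u*\xi+\ol\chi*a_u*\xi\}.
\]
Lemma~\ref{lem-std}(iii) bounds both $\ol a_u*\xi$ and $\kappa*a_u*\xi$ by
$K_\eps\kappa*\xi$. It also gives
$\ol\xi*a_u\le\ol{a_u*\xi}=\ol\xi+\ol a_u*\xi\le\ol\xi+K_\eps\xi$. Hence
\begin{equation}\label{master}
\frac{\Delta(k)}{\ol\xi(k)}\le m_k\left\{
K\eps\,\frac{\ol\xi*\xi(k)+K_\eps\,\xi*\xi(k)}{\ol\xi(k)}
+K_\eps\psi(k)\right\},
\end{equation}
where $K$ does not depend on $\eps$.

We claim that $\Delta(k)/\ol\xi(k)=o(m_k)$. In case (ii), take $\eps=0$. In
case (i), $L\in\calOS$ gives $\ol\xi*\xi\le K\ol\xi$. Since $L\in\calL$,
\[
\xi*\xi(k)\le2\sum_{k/2\le j\le k}\xi(j)\xi(k-j)
=o(\ol\xi*\xi(k))=o(\ol\xi(k)).
\]
Also, for each $n\in\bbN$,
$\psi(k)\le\sum_{j=0}^{n-1}\xi(k-j)/\ol\xi(k)+K/n$, so $\psi(k)\to0$. The
expression in braces in (\ref{master}) thus has upper limit at most $K\eps$.
As $\eps$ is arbitrary, the claim follows.

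By the claim, $\ol\zeta(k)/\ol\xi(k)\le1+m_k/2$ for all $k$ beyond some
$k_0$. Since $m_k$ is nondecreasing, $m_k\le\max(m_{k_0},1+m_k/2)$. So $m_k$
is bounded, and $\Delta(k)=o(\ol\xi(k))$. The bound in (ii) follows from
(\ref{master}) with $\eps=0$ and (\ref{eq-Delta}).

\emph{Proof of (iii).} Use $\ol\xi\le\ol\zeta$, the second identity in
(\ref{tailconv}) and Lemma~\ref{lem-low}:
\[
\psi(k)\ol\xi(k)\le\sum_{j=0}^k\frac{\ol\zeta(j)}{j+1}\,\xi(k-j)
\le K\Delta(k)+\sum_{l\ge1}\frac{\ol\zeta(l)\,\PP(k-l<L\le k)}{l(l+1)}.
\]
Suppose that $\ol\zeta\le K\ol\xi$. By Lemma~\ref{lem-std}(ii), the $l$th
term of the last sum is at most $K\ol\xi(k)/l^2$, so $\psi$ is bounded. If
(\ref{VE}) holds, then $L\in\calL$, and each term is also $o(\ol\xi(k))$.
Dominated convergence gives $\psi(k)\to0$.
\end{proof}

\begin{rem}\label{rem-old}
Theorem 3.1 of \cite{Masu} proves (\ref{VE}) when $R$ is exponential and
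$\sum_{l>k}\ov A(l)\vc e/\PP(Y>k)$ tends to a nonzero vector $\vc c$ for some
$Y\in\calS$. Under that hypothesis,
$\PP(L>k)\sim\vc\pi\vc c\,\PP(Y>k)/(1-\rho)$
\cite[Proposition 2.1]{Masu}, so $L\in\calS$. That theorem is therefore a
special case of statement (i).
\end{rem}

\begin{rem}
The bound in (ii) has the exact order if, in addition, the hypothesis of
(iii) holds and $\limsup_k\ol\xi(2k)/\ol\xi(k)<1$. Indeed, for large $j$,
\[
\sum_{l>j}\frac{\zeta(l)}l\ge\frac{\ol\zeta(j)-\ol\zeta(2j)}{2j}\ge c\kappa(j),
\]
so Lemma~\ref{lem-low} gives $\Delta\asymp\psi\,\ol\xi$. We do not compute an
asymptotic constant for $\Delta$, as \cite{LMZ} does in the regularly varying
M$^X$/GI/1 case.
\end{rem}

\begin{rem}\label{rem-ass}
Neither part of Assumption~\ref{ass} can simply be omitted.

(a) Let $T\equiv1$ and $R\equiv r$, and let batches of Pareto-type size $B$
arrive in a Poisson stream of rate $\lambda_0$. A batch sends at most one
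customer into service every $r$ time units. It therefore keeps more than $k$
customers in the system for at least $r(B-k-1)^+$ time units, and
\[
\liminf_{t\to\infty}\PP(L^R(t)>k)\ge1-\exp\{-\lambda_0r\,\EE(B-k-1)^+\}.
\]
By Remark~\ref{rem-old}, $\PP(L>k)\le K\EE(B-k-1)^+$ with $K$ independent of
$r$. So tail equivalence fails for large $r$.

(b) Let arrivals be Poisson and single, and let $\PP(R>x)=x^{-\alpha}$ for
$x\ge1$, where $1<\alpha<2$. Suppose that the first service of a cycle has a
large length $t$. A customer arriving in its first half begins a gap longer
than $t^{2/\alpha}$ within time $t/2$ with probability
$U(t/2)t^{-2}\ge c/t$. So the cycle lasts at least $t^{2/\alpha}$ with
probability bounded away from zero. If $\EE[T^{2/\alpha}]=\infty$, the mean
cycle length is infinite. Thus the exponent $2$ cannot be lowered in
Lemma~\ref{lem-stab}.
\end{rem}

\subsection{Range of the criterion}\label{sub-range}

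The proof above shows that
$L\in\calL\cap\calOS\Rightarrow\psi(k)\to0\Rightarrow L\in\calL$. The second
implication can be reversed unless the tail is nearly exponential.

\begin{thm}\label{thm-range}
Suppose that
\begin{equation}\label{growth}
-\log\PP(L>k)=O(k/\log k).
\end{equation}
Then $\psi(k)\to0$ if and only if $L\in\calL$. Hence, for arbitrary $H$ and
every spread-out $R$ with finite variance, (\ref{VE}) holds if and only if
$L\in\calL$.
\end{thm}

\begin{prop}\label{prop-ex}
Fix $\rho\in(0,1)$.
\begin{enumerate}
\item Let $\omega(k)\to\infty$. There is an M/GI/1 queue with load $\rho$
such that $L\in\calL$ and $-\log\PP(L>k)=O(\omega(k)k/\log k)$, but
$\PP(L^R>k)/\PP(L>k)$ is unbounded for every $R$ satisfying
Assumption~\ref{ass}.
\item There is an M/GI/1 queue with load $\rho$ such that $\psi(k)\to0$ and
$L\notin\calOS$.
\end{enumerate}
\end{prop}

Both results are proved in Appendix~\ref{app}. For spread-out $R$, one case
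remains open. We have not proved that $\psi(k)\to0$ is necessary when,
simultaneously, (\ref{growth}) fails, $H$ is singular and $R$ has no bounded
hazard rate.

\section{Proof of the key lemma (Lemma~\ref{lem-key})}\label{sec-key}

We first show that, in a large orbit, at least half of the customers are due
to make an attempt soon. We then show that $n$ such customers keep the idle
time small, of order $1/n$ in the spread-out case. Both estimates hold at
every finite time, so they also yield Lemma~\ref{lem-stab}.

The system is regarded as empty at negative times. Let $\calF_t$ be generated
by the whole BMAP, the lengths of the services begun by time $t$, and each
clock up to and including its first point after $t$. Given $\calF_t$, the
remaining gaps and service times are independent and have their original
distributions.

Put $\phi=\EE[\rme^{-T}]<1$. Let $N^*$ be either the number of service starts
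or the number of departures in $(t,t+x]$. If $N^*>l$, then the first $l$
services begun after $t$ have total length at most $x$. Hence
\begin{equation}\label{count}
\PP(N^*>l\mid\calF_t)\le\rme^x\phi^l\quad(l\in\bbZ_+),\qquad
\EE[N^*\mid\calF_t]\le\frac{\rme^x}{1-\phi}.
\end{equation}

Let $O_b(t)$ be the number of customers in the orbit at time $t$ whose next
attempt is later than $t+b$.

\begin{lem}\label{lem-late}
There are numbers $\delta_b$, with $\delta_b\to0$ as $b\to\infty$, such that
for all $t\ge0$, $n\in\bbN$ and $v\ge1$,
\[
\PP(L^R(t)\le n,\ O_b(t)\ge v)\le\phi^n+\frac{\rme^{\delta_bn}-1}{\rme^v-1}.
\]
\end{lem}

\begin{proof}
For integers $0\le m\le t$, put $I_m=(t-m-1,t-m]$. Let $\mathcal C_m$ be the
set of customers who are in the orbit at time $t-m-1$ or arrive in $I_m$.
Each of them is present at time $t$ or departs in $(t-m-1,t]$. Choose
$l_0\in\bbN$ with $\rme\phi^{l_0}\le1/2$, and put $n_m=2n+l_0(m+1)$. By
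(\ref{count}),
\begin{equation}\label{late1}
\PP(L^R(t)\le n,\ |\mathcal C_m|>n_m\text{ for some }m)
\le\sum_{m\ge0}\rme^{m+1}\phi^{n+l_0(m+1)}\le\phi^n .
\end{equation}

Consider the first $\min(n_m,|\mathcal C_m|)$ members of $\mathcal C_m$ in
order of arrival. Let $Y_m$ count those whose clock has a point in $I_m$
followed by a gap longer than $m+b$. The set $\mathcal C_m$ is
$\calF_{t-m-1}$-measurable, and $Y_m$ is $\calF_{t-m}$-measurable. Given
$\calF_{t-m-1}$, the members are counted independently, each with probability
at most $U(1)\PP(R>m+b)$. Successive conditioning gives
$\EE\exp(\sum_mY_m)\le\rme^{\delta_bn}$, where
\[
\delta_b=(\rme-1)U(1)\sum_{m\ge0}\{2+l_0(m+1)\}\PP(R>m+b).
\]
Since $\EE[R^2]<\infty$, we have $\delta_b\to0$.

If a customer is counted in $O_b(t)$, its last clock point up to time $t$
lies in some $I_m$. It then belongs to $\mathcal C_m$, and the following gap
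exceeds $m+b$. So $O_b(t)\le\sum_mY_m$ whenever $|\mathcal C_m|\le n_m$ for
all $m$. Now use (\ref{late1}) and Markov's inequality for
$\exp(\sum_mY_m)-1$.
\end{proof}

Fix $b$ with $\delta_b\le1/8$, and put $\gamma=\max(\phi,\rme^{-1/8})$. A
customer in the orbit is \emph{ready} at time $t$ if its next attempt lies in
$(t,t+b]$. Let $Q(t)$ be the number of ready customers. If $L^R(t)=l\ge4$ and
$O_b(t)<l/4$, then $Q(t)\ge l/2$. Hence Lemma~\ref{lem-late} gives
\begin{equation}\label{ready}
\EE\Bigl[\frac1{Q(t)+1};\,L^R(t)=l\Bigr]
\le\frac{4\,\PP(L^R(t)=l)}{l+1}+2\gamma^l,\qquad l\in\bbZ_+ .
\end{equation}

\begin{lem}\label{lem-idle}
For every $\eps>0$ there are $u>w>0$ and $K_\eps$ such that, for all $t\ge0$,
the fraction $\iota$ of the window $(t+u-w,t+u)$ during which the server is
idle satisfies
\[
\EE[\iota\mid\calF_t]\le\eps+\frac{K_\eps}{Q(t)+1}.
\]
If $R$ is spread out, this also holds for $\eps=0$.
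\end{lem}

\begin{proof}
Let $B_s$ be the distance from $s$ to the next point of a clock started at
time $0$. We use two facts from renewal theory.
\begin{itemize}
\item[(a)] As $s\to\infty$, $B_s$ converges in distribution to the law with
density $\PP(R>x)/\EE[R]$ \cite[Section V.4]{Asm}.
\item[(b)] If $R$ is spread out, there are $c,w,s_0>0$ such that
$\PP(B_s\in\rmd x)\ge c\,\rmd x$ on $(0,w)$ for all $s\ge s_0$
\cite[Section VII.2]{Asm}.
\end{itemize}
In the spread-out case, take $w$ and $s_0$ from (b) and put $\iota'=\iota$.

In the general case, take $w\in(0,1]$ with $\PP(R>w)>0$, and cut the window
into $m$ open cells of equal length. Let $\iota'$ be the fraction of cells
throughout which the server is idle. A cell that is neither wholly idle nor
wholly busy contains a service start or a departure. So (\ref{count}) gives
\[
\EE[\iota-\iota'\mid\calF_t]\le\frac{2\rme}{(1-\phi)m}\le\eps
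\]
for a suitable $m$, whatever $u$ is. By (a), there is $s_0$ such that for
$s\ge s_0$ the variable $B_s$ falls in each of the $m$ cells of $(0,w)$ with
probability at least some $c_\eps>0$.

In both cases put $u=s_0+b+w$. It remains to bound $\EE[\iota'\mid\calF_t]$.
For the rest of the proof, all probabilities are conditional on $\calF_t$.

Fix a ready customer $i$, and let $\mathcal A_i$ be the event that it enters
service in $(t,t+u]$. Consider a modified system in which all attempts of $i$
after time $t$ are ignored. Let $\iota_i'$ be the value of $\iota'$ in that
system. The modified system is independent of the clock of $i$, and the two
systems coincide until $i$ enters service. This has two consequences. First,
$\iota_i'=\iota'$ outside $\mathcal A_i$. Second, $\mathcal A_i$ occurs if the
clock of $i$ has a point in the window that is interior to the idle set of
the modified system.

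The clock of $i$ has a point in $(t,t+b]$, at least $s_0$ time units before
the window opens. Given the modified system, it therefore hits that idle set
in the window with probability at least $c_\eps\iota_i'$. Since
$\iota'\le1$, we obtain
\[
\PP(\mathcal A_i)\ge c_\eps\EE[\iota_i']
\ge c_\eps\{\EE[\iota']-\PP(\mathcal A_i)\}.
\]
Sum over the $Q(t)$ ready customers. The sum of the $\PP(\mathcal A_i)$ is at
most the mean number of service starts in $(t,t+u]$. By (\ref{count}),
\[
Q(t)\,\EE[\iota']\le\Bigl(1+\frac1{c_\eps}\Bigr)\frac{\rme^u}{1-\phi}.
\]
Together with $\iota'\le1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem-stab} and \ref{lem-key}]
In the window, $L^R(s)\le L^R(t)+N(t+u)-N(t)$, and the right side is
$\calF_t$-measurable. Given $L^R(t)$, $Q(t)$ and $J(t)$, the law of
$N(t+u)-N(t)$ depends only on $J(t)$, and is at most
$a_u/\min_i[\vc\pi]_i$. Apply Lemma~\ref{lem-idle}, with
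$\eps\min_i[\vc\pi]_i$ in place of $\eps$, and then (\ref{ready}). For all
$t\ge0$ and $j\in\bbZ_+$ this gives
\begin{multline}\label{transient}
\frac1w\int_{t+u-w}^{t+u}\PP(\text{idle at }s,\ L^R(s)>j)\,\rmd s\\
\le\sum_{l\ge0}\Bigl\{\Bigl(\eps+\frac{K_\eps}{l+1}\Bigr)\PP(L^R(t)=l)
+K_\eps\gamma^l\Bigr\}\,\ol a_u(j-l).
\end{multline}

We first deduce Lemma~\ref{lem-stab}. Take $\eps=(1-\rho)/4$. For large $j$,
the right side of (\ref{transient}) is at most $(1-\rho)/2$ uniformly in $t$.
The mean busy time in $[0,t]$ is at most $h\EE[N(t)]=\rho t+o(t)$. So the
event $\{\text{idle at }s,\ L^R(s)\le j\}$ has lower time-average probability
at least $(1-\rho)/2$. Apply Lemma~\ref{lem-late} with $v=1$, choosing first
$n\ge j$ large and then $b'$ large. It follows that
\[
\mathcal E_s=\{\text{idle at }s,\ L^R(s)\le n,\ O_{b'}(s)=0\}
\]
has lower time-average probability at least $(1-\rho)/4$. We may assume that
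$\PP(T\le b')>0$ and $\PP(1/b'\le R\le b')>0$.

Given $\mathcal E_s$, the following events occur together with probability
bounded away from zero: nobody arrives in the next $2nb'$ time units; the
next $n$ services are at most $b'$ long; and the next $\lceil2nb'^2\rceil$
new gaps of each customer present lie in $[1/b',b']$. Until the system
empties, every idle period and every service then lasts at most $b'$. So the
system is empty at time $s+2nb'$. Hence, for some $i$,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\PP(L^R(s)=0,\ J(s)=i)\,\rmd s>0 .
\]
Entrances to $(0,i)$ are regeneration epochs, and each cycle begins with an
exponential holding time independent of the rest of the cycle. So the cycle
length has a density. By the renewal reward theorem, the last display forces
its mean to be finite. Finally, the empty states communicate, because the
background chain can move to any given state and stay there until the system
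empties. The conclusion thus holds for every $i$ and every initial background
state. This proves Lemma~\ref{lem-stab}.

The law of $L^R(t)$ now converges to $\zeta$, and it does so in total
variation because it is discrete. Letting $t\to\infty$ in (\ref{transient})
gives $\ol\eta(j)\le\sum_l\chi(l)\ol a_u(j-l)=\ol{\chi*a_u}(j)$, which is
Lemma~\ref{lem-key}.
\end{proof}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm-range}}

\begin{lem}\label{lem-geo}
Let $Z$ be a geometric sum with $\PP(Z>x)\ge\exp(-\Lambda x/\log x)$ for some
$\Lambda$ and all $x\ge2$. Then
\[
\lim_{m\to\infty}\ \sup_{k\ge0}\ \sum_{l>m}
\frac{\PP(Z=l)\,\PP(Z>k-l)}{l\,\PP(Z>k)}=0 .
\]
\end{lem}

\begin{proof}
Let $S_i=X_1+\dots+X_i$ and $\Sigma_m=\sum_{i\le\nu:\,S_i>m}1/S_i$. We have
\[
\PP(\nu\ge i,\,S_i=l,\,Z>k)=r^i\,\PP(S_i=l)\,\PP(Z>k-l),
\]
so the sum in the lemma equals $(1-r)\EE[\Sigma_m\mid Z>k]$.

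Let $n\ge3$, $1\le t\le n$, $B>0$ and $I\subset(0,B\log n]$. Let $N_I$ be the
number of summands that lie in $I$. Deleting $t$ of them and using
(\ref{NWU}), we get
\begin{align}
\PP(\nu=n,\,N_I\ge t\mid Z>k)
&\le\binom nt\{r\PP(X_1\in I)\}^t\,\frac{\PP(Z>k-nB\log n)}{\PP(Z>k)}
\nonumber\\
&\le\binom nt\{r\PP(X_1\in I)\}^t\,\rme^{\Lambda Bn}.\label{delete}
\end{align}
(If $B\log n<1$, then $\PP(X_1\in I)=0$ and all three expressions vanish.)

Let $\mathrm{Ent}(x)=-x\log x-(1-x)\log(1-x)$. Fix $\delta\in(0,1/4)$ so small
that $\gamma_1:=r^{1-2\delta}\exp\{\mathrm{Ent}(2\delta)+\Lambda\delta\}<1$.
Let $B>1$, and call a summand \emph{large} if it exceeds $B\log\nu$. Let
$\mathcal G$ be the event that $\nu\ge3$ and at least $\delta\nu$ summands
are large. If $\nu=n\ge3$ and $\mathcal G$ fails, then either at least
$(1-2\delta)n$ summands lie in $(0,\delta\log n]$, or at least $\delta n$ lie
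in $(\delta\log n,B\log n]$. Two applications of (\ref{delete}) give
\[
\PP(\nu=n,\,\mathcal G^c\mid Z>k)\le\gamma_1^n
+\bigl\{2\rme^{\Lambda B}\,\PP(X_1>\delta\log n)^\delta\bigr\}^n .
\]
The expression in braces tends to zero as $n\to\infty$. Since
$\Sigma_m\le\nu/m$, it follows that
$\EE[\Sigma_m;\mathcal G^c\mid Z>k]\le K_B/m$ for all $k$.

Now condition on $\nu=n$ and the unordered values of the summands. These
determine $Z$ and $\mathcal G$, and the order is uniformly random. On
$\mathcal G$, the $s\ge\delta n$ large summands cut $\{1,\dots,n\}$ into
blocks $0,\dots,s$, where block $j\ge1$ begins at the $j$th large summand.
Each block has mean length at most $(n+1)/(s+1)\le1/\delta$. On block
$j\ge1$ we have $S_i\ge jB\log n$. So the conditional mean of $\Sigma_m$ is at
most
\[
\frac1\delta\Bigl(\frac1m+\frac{1+\log n}{B\log n}\Bigr)
\le\frac1{\delta m}+\frac2{\delta B}.
\]
Let $m\to\infty$ and then $B\to\infty$.
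\end{proof}

To prove Theorem~\ref{thm-range}, assume (\ref{growth}) and $L\in\calL$. By
the second identity in (\ref{tailconv}),
\[
\psi(k)\le\sum_{j=0}^{m-1}\frac{\xi(k-j)}{\ol\xi(k)}
+\sum_{l>m}\Bigl\{\frac{\xi(l)}l+\frac{\ol\xi(l)}{l(l+1)}\Bigr\}
\frac{\ol\xi(k-l)}{\ol\xi(k)} .
\]
For fixed $m$, the first sum tends to zero as $k\to\infty$. The second tends
to zero as $m\to\infty$, uniformly in $k$, by Lemma~\ref{lem-geo} and
Lemma~\ref{lem-std}(i), (ii). So $\psi(k)\to0$. The remaining assertions
follow from Theorem~\ref{thm-main} and its proof. \qed

\subsection{Proof of Proposition~\ref{prop-ex}}

Both examples have Poisson arrivals of rate one. Put $w_1=\rho/4$. Given
$w_n$, put $t_n=\lceil n/w_n^2\rceil$, choose integers $b_n$ and
$k_n\ge t_nb_n$ as specified below, and put $w_{n+1}=\rme^{-k_n/b_n}$. In
both examples $2<b_1<b_2<\cdots$. Note that $w_{n+1}\le w_n^2\le w_n/2$.
Finally, set
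\[
w_0=\rho-\sum_{n\ge1}w_n>0,\qquad
b_0=\frac{w_0}{1-\sum_{n\ge1}w_n/b_n}<2,\qquad
\PP(T>x)=\sum_{n\ge0}\frac{w_n}{b_n}\,\rme^{-x/b_n}.
\]
Then $H$ is absolutely continuous with mean $\rho$. All matrices are scalars,
$G=1$, and
\[
\widehat\Phi(1+s)=\sum_{n\ge0}\frac{w_n}{1-b_ns}.
\]
Thus $\Phi/\rho$ is a mixture of geometric laws with unbounded means, and so
is long-tailed. A geometric compound of a long-tailed law is long-tailed
(\cite{LS}; see also \cite[Corollary 2.1(3)]{XFW}). Hence
$V(k)=o(\ol V(k))$, and $L\in\calL$ by Lemma~\ref{lem-std}(i). Since
$V\ge\Phi$, we also have
\begin{equation}\label{ex-tail}
\ol\xi(k)\ge c\,w_n\rme^{-k/b_n},\qquad n\in\bbN,\ k\in\bbZ_+ .
\end{equation}

We claim that, with $c$ independent of $n\in\bbN$ and $j$,
\begin{equation}\label{ex-key}
\ol\xi(j)\,\xi(k_n-j)\ge c\,\frac{w_n^2}{b_n}\,\ol\xi(k_n),
\qquad 0\le j\le k_n .
\end{equation}
Let $\varphi(s)=\sum_{i=0}^nw_i/(1-b_is)$, and define $V_n$ by
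$\widehat V_n(1+s)=1/(1-\varphi(s))$. Then $0\le V_n\le V$, and the total mass
of $V-V_n$ is at most $2w_{n+1}/(1-\rho)^2$. The function $\varphi$ increases
between its poles. So $\varphi(s)=1$ has $n+1$ simple roots
$0<s_0<\dots<s_n$, with $s_0<1/b_n$. Partial fractions give
\[
V_n(k)=1_{\{k=0\}}+\sum_{i=0}^nc_is_i(1+s_i)^{-k-1},\qquad
c_i=\frac1{s_i\varphi'(s_i)}>0,\qquad \sum_ic_i\le\frac1{1-\rho}.
\]
From $\varphi(s_0)=1$ we get $w_n\le1-b_ns_0\le\rho$ and
$s_0\varphi'(s_0)\le1/(1-b_ns_0)$. Hence $s_0\ge(1-\rho)/b_n$ and
$c_0\ge w_n$. Since also $w_{n+1}\le(1+s_0)^{-k_n}$, we obtain
\[
\ol V(j)V(k_n-j)\ge w_n^2s_0(1+s_0)^{-k_n-2},\qquad
\ol V(k_n)\le\frac{3(1+s_0)^{-k_n}}{(1-\rho)^2}.
\]
As $V\asymp\xi$, this proves (\ref{ex-key}).

(i) We may assume that $\omega\ge1$ is nondecreasing. Choose $b_n$ so large
that $\omega(2^{b_n})\ge t_n$, and put $k_n=2^{t_nb_n}$. By (\ref{ex-key}),
$\psi(k_n)\ge c\,w_n^2b_n^{-1}\log k_n\ge cn$. Theorem~\ref{thm-main}(iii)
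shows that the ratio of the tails is unbounded.

For $2\le k\le k_n$ we have $\log k\le b_n\omega(k)$, as is seen by treating
$k\le2^{b_n}$ and $k>2^{b_n}$ separately. So, for $n\ge2$ and
$k_{n-1}\le k\le k_n$, (\ref{ex-tail}) gives
\[
-\log\ol\xi(k)\le K+\frac{k_{n-1}}{b_{n-1}}+\frac k{b_n}
\le K+\frac{2\omega(k)k}{\log k}.
\]

(ii) Take $b_n=\lceil\rme^{t_n}\rceil$ and $k_n=t_nb_n$, so that
$w_{n+1}\ge1/b_n$. For $n\ge2$ and $b_{n-1}\le k\le b_n$, (\ref{ex-tail})
gives $\ol\xi(k)\ge c/k$. Hence $\psi(k)\to0$ by Theorem~\ref{thm-range}. On
the other hand, (\ref{ex-key}) gives
$\ol{\xi*\xi}(k_n)\ge\ol\xi*\xi(k_n)\ge cn\,\ol\xi(k_n)$, so
$L\notin\calOS$. \qed

\end{document}
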